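\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rt}{\mathbf{RT}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{A short proof of the Balogh--Lenz theorem\\ on Ramsey-Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t\geq 2$. Balogh and Lenz proved that a $K_{t+2}$-free graph on $n$ vertices can have $\Omega(n^2)$ edges even if its $K_t$-free vertex sets all have size $o(n)$. We give a short, self-contained proof of their theorem. It yields the optimal number of edges, $(\frac{1}{4t}-o(1))n^2$, first obtained by Liu, Reiher, Sharifzadeh, and Staden. The vertices are vectors of roots of unity, Parseval's identity replaces the isoperimetric inequality, and large cliques are excluded by one application of the pigeonhole principle.
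\end{abstract}

\section{Introduction}

The \textbf{$K_t$-independence number} $\alpha_t(G)$ of a graph $G$ is the largest size of a vertex set containing no copy of $K_t$. The \textbf{Ramsey-Tur\'an number} $\rt_t(n,H,s)$ is the largest number of edges among $H$-free graphs $G$ with $n$ vertices and $\alpha_t(G)\leq s$. Put
\[
\theta_t(H)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{\rt_t(n,H,\epsilon n)}{n^2}.
\]
Erd\H{o}s, Hajnal, Simonovits, S\'os, and Szemer\'edi~\cite{EHSSS} showed that these limits exist when $H$ is complete.

The study of the case $t=2$ goes back to Erd\H{o}s and S\'os~\cite{ES}, who dealt with cliques of odd order. The equality $\theta_2(K_4)=\frac18$ combines an upper bound of Szemer\'edi~\cite{Sz} with a geometric construction of Bollob\'as and Erd\H{o}s~\cite{BE}.

For general $t$ one has $\theta_t(K_{t+1})=0$, and it was proved in~\cite{EHSSS} that $\theta_t(K_{t+2})\leq\frac1{4t}$. That paper asked for the least $\ell$ with $\theta_t(K_{t+\ell})>0$. Balogh and Lenz~\cite{BL1} showed that the answer is $\ell=2$, and improved their lower bounds in~\cite{BL2}. Later Liu, Reiher, Sharifzadeh, and Staden~\cite[Theorem 1.1]{LRSS} used complex spheres to prove that $\theta_t(K_{t+j+1})\geq\frac{j}{4t}$ for $1\leq j\leq t/2$, which determines $\theta_t(K_{t+2})$.

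\section{Results}

Our purpose is to give a simple proof of the main theorem of~\cite{BL1}.

\begin{theorem}[Balogh and Lenz]\label{thmBL}
If $2\leq\ell\leq t$ and $u=\lceil t/2\rceil$, then
\[
\theta_t(K_{t+\ell})\geq\frac12\left(1-\frac1\ell\right)2^{-u^2}.
\]
\end{theorem}

All cases of Theorem~\ref{thmBL} follow from the next bound, which we prove from scratch.

\begin{theorem}[Liu, Reiher, Sharifzadeh, and Staden]\label{thmsharp}
For every $t\geq2$, $\theta_t(K_{t+2})\geq\frac1{4t}$.
\end{theorem}

Our graph is a variant of the one in~\cite{LRSS}; the contribution of this note is the argument. We need no isoperimetric inequality, no estimates for spherical caps, no partition of a sphere, and none of the hypergraphs or random deletions of~\cite{BL1,BL2}. The outside inputs are Parseval's identity and the central limit theorem, in its Berry--Esseen form. The main step is Lemma~\ref{lemclique}, which treats all $t$ and all ways of splitting a clique at once.

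Section~\ref{sectorus} proves two properties of the torus. Section~\ref{secformer} recalls the earlier constructions and says what we take from them. The graph is defined and analyzed in Section~\ref{secconstr}, the theorems are deduced in Section~\ref{secproofs}, and Section~\ref{secopen} contains two questions.

\section{Properties of the torus}\label{sectorus}

We regard $\mathbb{C}^d$ as a real Euclidean space, with inner product $x\cdot y=\re\sum_j x_j\overline{y_j}$ and norm $|x|$. Multiplication by a complex number of modulus one preserves this inner product. Fix $t\geq2$, let $d\geq3$ and $m=td$, and define
\[
\T^d=\{z\in\mathbb{C}^d:|z_j|=1\text{ for all }j\},\qquad
P=\{z\in\mathbb{C}^d:z_j^m=1\text{ for all }j\}.
\]
The torus $\T^d$ carries the uniform probability measure, and $P\subseteq\T^d$ is a grid of $m^d$ points.

\begin{itemize}
\item[(P1)] Let $\epsilon>0$, let $A\subseteq P$ with $|A|\geq\epsilon|P|$, and let $f(z)$ be the distance from $z\in\T^d$ to $A$. Then $\E f\leq1+\epsilon^{-1/2}$.
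\item[(P2)] Fix a complex number $c\neq0$ and a real number $M>0$. If $x,y$ are independent uniform points of $P$, then $\Pr\big(|(cx)\cdot y|\leq M\big)\to0$ as $d\to\infty$.
\end{itemize}

\begin{proof}[Proof of (P1)]
This is the standard way to obtain concentration from a Poincar\'e inequality (see~\cite{Le}). The periodic function $F(s)=f(e^{is_1},\dots,e^{is_d})$ is $1$-Lipschitz on $\mathbb{R}^d$, so $|\nabla F|\leq1$ almost everywhere. Integrating by parts, $\partial_jF$ has Fourier coefficients $ik_j\widehat F(k)$ for $k\in\mathbb{Z}^d$. By Parseval's identity,
\[
\Var f=\sum_{k\neq0}|\widehat F(k)|^2\leq\sum_k|k|^2|\widehat F(k)|^2=\E|\nabla F|^2\leq1.
\]
For $a\in A$, consider the box of points whose coordinates differ from those of $a$ by angles less than $\pi/m$. These boxes are disjoint, each has measure $1/|P|$, and on each of them $f\leq\pi\sqrt d/m\leq1$. Thus $\Pr(f\leq1)\geq\epsilon$. If $\E f>1$, this gives $\epsilon(\E f-1)^2\leq\Var f\leq1$.
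\end{proof}

\begin{proof}[Proof of (P2)]
The Berry--Esseen theorem~\cite[Section XVI.5]{Fe} says the following. If $S$ is a sum of $d$ independent copies of a variable $\xi$ with mean $0$ and variance $\sigma^2>0$, then the distribution function of $S/(\sigma\sqrt d)$ is everywhere within $3\E|\xi|^3/(\sigma^3\sqrt d)$ of the standard normal one. Now $(cx)\cdot y$ is such a sum with $\xi=\re(cw)$, where $w$ is a uniform $m$-th root of unity. Here $|\xi|\leq|c|$, and $\E w=\E w^2=0$ gives $\E\xi=0$ and $\sigma^2=|c|^2/2$. So the probability in question is $O(d^{-1/2})$.
\end{proof}

\section{Former constructions}\label{secformer}

\textbf{The Bollob\'as-Erd\H{o}s Graph}, \cite{BE}.
The two vertex classes are evenly spread subsets of a high dimensional sphere. Nearly antipodal points of one class are joined. Points of different classes are joined if their inner product exceeds a small positive threshold. A $K_4$ with $x,x'$ in one class and $y,y'$ in the other would make $(x+x')\cdot(y+y')$ too large for two such short vectors. Lemma~\ref{lemclique} ends with a contradiction of the same kind.

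\medskip

\textbf{The Balogh-Lenz Graphs}, \cite{BL1,BL2}.
Here one starts with a hypergraph on tuples of points of the sphere, and bounds its independence number one coordinate at a time. It is then blown up and randomly sparsified to remove unwanted configurations, and the graph is obtained from its shadow.

\medskip

\textbf{The Complex Bollob\'as-Erd\H{o}s Graph}, \cite{LRSS}.
This is the closest earlier work. The classes lie on a complex sphere. Two points of one class are joined if one is close to a rotation of the other by a nontrivial $t$-th root of unity. Points of different classes are joined if their Hermitian product lies in a given sector and avoids certain thin strips. We take from~\cite{LRSS} the rule for edges inside a class, the resulting labelling of a clique by roots of unity, and the use of a sector. We work on the grid $P$, and we express the sector condition by saying that $x$ has a clearly larger inner product with $y$ than its rotations do. In this form the condition combines directly with the familiar monotonicity of maximizers of linear functions, which is inequality~\eqref{eqmono} below.

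\section{Construction}\label{secconstr}

Let $\Gamma$ be the group of $t$-th roots of unity. Since $t$ divides $m$, we have $\zeta P=P$ for every $\zeta\in\Gamma$. Given $\epsilon>0$, put $R=t(1+\epsilon^{-1/2})$ and take any $d\geq t^2R^2$. Note that $R$ does not depend on $d$. The vertex set of $G=G(t,\epsilon,d)$ consists of two disjoint copies $V_1,V_2$ of $P$, and its edges are as follows.
\begin{itemize}
\item Vertices $x,x'$ in the same class are adjacent if $|x'-\zeta x|\leq R$ for some $\zeta\in\Gamma\setminus\{1\}$.
\item Vertices $x\in V_1$ and $y\in V_2$ are adjacent if $(x-\zeta x)\cdot y>2R^2$ for all $\zeta\in\Gamma\setminus\{1\}$.
\end{itemize}
The first rule is symmetric in $x$ and $x'$. For $x\in P$ and $\zeta\in\Gamma\setminus\{1\}$ we have $|x-\zeta x|\geq2\sin(\pi/t)\sqrt d\geq4\sqrt d/t\geq4R$. Hence
\begin{equation}\label{eqfar}
|x'-x|\geq3R\quad\text{whenever $x,x'$ satisfy the first rule.}
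\end{equation}
In particular, $G$ has no loops.

\begin{lemma}\label{lemclique}
$G$ is $K_{t+2}$-free.
\end{lemma}

\begin{proof}
Suppose that $X\cup Y$ is a clique with $X\subseteq V_1$, $Y\subseteq V_2$, and $|X|+|Y|=t+2$. If $X$ is nonempty, fix $x_0\in X$ and give each $x\in X$ a label $a(x)\in\Gamma$ with $|x-a(x)x_0|\leq R$. By the triangle inequality,
\begin{equation}\label{eqlabel}
\left|x'-\frac{a(x')}{a(x)}\,x\right|\leq2R\quad\text{for all }x,x'\in X.
\end{equation}
By~\eqref{eqfar} and~\eqref{eqlabel} the labels are distinct, so $|X|\leq t$. The same argument applies to $Y$. Thus both sets are nonempty, and $Y$ has distinct labels $b(y)\in\Gamma$ satisfying the analogue of~\eqref{eqlabel}.

Fix $y_0\in Y$. Call $(x,y)\in X\times Y$ \textbf{extremal} if $x$ maximizes $x\cdot(y-y_0)$ over $X$. Every pair $(x,y_0)$ is extremal, and every other $y\in Y$ lies in at least one extremal pair. So there are at least $|X|+|Y|-1=t+1$ extremal pairs, and two of them, say $(x,y)$ and $(x',y')$, have the same ratio $a(x)/b(y)=a(x')/b(y')$. Put
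\[
\zeta=\frac{a(x')}{a(x)}=\frac{b(y')}{b(y)}.
\]
The two pairs are different and the labellings are injective, so $\zeta\neq1$. Extremality gives $(x-x')\cdot(y-y_0)\geq0$ and $(x'-x)\cdot(y'-y_0)\geq0$, which add up to
\begin{equation}\label{eqmono}
(x'-x)\cdot(y'-y)\geq0.
\end{equation}
Expanding, and using $(\zeta x)\cdot(\zeta y)=x\cdot y$ and $x'\cdot(\zeta y)=(\zeta^{-1}x')\cdot y$, we obtain
\[
(x'-\zeta x)\cdot(y'-\zeta y)=(x'-x)\cdot(y'-y)+(x-\zeta x)\cdot y'+(x'-\zeta^{-1}x')\cdot y.
\]
The left side is at most $4R^2$, by~\eqref{eqlabel} and the Cauchy--Schwarz inequality. The right side exceeds $4R^2$, by~\eqref{eqmono} and because $xy'$ and $x'y$ are edges. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemindep}
$\alpha_t(G)\leq\epsilon|V(G)|$.
\end{lemma}

\begin{proof}
It is enough to find a $K_t$ in every set $A\subseteq V_i$ with $|A|\geq\epsilon|P|$. Let $f$ be the distance to $A$. Multiplication by $\zeta\in\Gamma$ preserves the measure on $\T^d$, so by (P1) the average of $\sum_{\zeta\in\Gamma}f(\zeta z)$ over $z\in\T^d$ is at most $R$. Fix $z$ for which this sum is at most $R$, and let $x_\zeta$ be a point of $A$ nearest to $\zeta z$. For distinct $\zeta,\eta\in\Gamma$,
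\[
|x_\eta-\eta\zeta^{-1}x_\zeta|\leq f(\eta z)+f(\zeta z)\leq R.
\]
So the $t$ points $x_\zeta$ are pairwise adjacent, and they are distinct by~\eqref{eqfar}.
\end{proof}

\begin{lemma}\label{lemedges}
For fixed $t$ and $\epsilon$, we have $e(G)\geq\left(\frac1{4t}-o(1)\right)|V(G)|^2$ as $d\to\infty$.
\end{lemma}

\begin{proof}
Apply (P2) with $M=2R^2$ to each difference $c$ of two distinct elements of $\Gamma$. It shows that for all but $o(|P|^2)$ pairs $(x,y)\in V_1\times V_2$, any two of the $t$ numbers $(\zeta x)\cdot y$, $\zeta\in\Gamma$, differ by more than $2R^2$. For such a pair, choose $\zeta$ giving the largest number. Then $\zeta x$ is adjacent to $y$. Each edge arises from at most $t$ pairs, so $e(G)\geq(1-o(1))|P|^2/t$. Finally, $|V(G)|=2|P|$.
\end{proof}

\section{Proofs of Theorems \ref{thmBL} and \ref{thmsharp}}\label{secproofs}

\begin{proof}[Proof of Theorem~\ref{thmsharp}]
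Let $G=G(t,\epsilon,d)$ and $N=|V(G)|$. For large $n$, replace each vertex of $G$ by $\lfloor n/N\rfloor$ pairwise nonadjacent copies, and add fewer than $N$ isolated vertices to reach $n$ vertices. By Lemmas~\ref{lemclique} and~\ref{lemindep}, the resulting graph is $K_{t+2}$-free and has $K_t$-independence number at most $\epsilon n+N\leq2\epsilon n$. Therefore
\[
\liminf_{n\to\infty}\frac{\rt_t(n,K_{t+2},2\epsilon n)}{n^2}\geq\frac{e(G)}{N^2}.
\]
Letting $d\to\infty$, Lemma~\ref{lemedges} shows that the left side is at least $\frac1{4t}$ for every $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBL}]
A $K_{t+2}$-free graph is $K_{t+\ell}$-free, so $\theta_t(K_{t+\ell})\geq\frac1{4t}$ by Theorem~\ref{thmsharp}. If $t=2$, then $\ell=2$ and $u=1$, and the required bound is exactly $\frac18$. If $t\geq3$, then $u\geq2$, so $2^{u^2}\geq4^u\geq4u\geq2t$ and hence $\frac1{4t}\geq\frac12\,2^{-u^2}$.
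\end{proof}

\section{Open problems}\label{secopen}

\begin{itemize}
\item We have reproved only the case $j=1$ of the bound $\theta_t(K_{t+j+1})\geq\frac j{4t}$ from~\cite{LRSS}, since this case already implies Theorem~\ref{thmBL}. Can a count of extremal pairs give the whole range $1\leq j\leq t/2$?
\item The smallest case beyond that range is $t=3$, $j=2$. It is known that $\frac18\leq\theta_3(K_6)\leq\frac16$, by~\cite{BL2} and~\cite{EHSSS} respectively. To our knowledge, the exact value is still open.
\end{itemize}

\end{document}
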